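\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\gap}{{\sc gap}}
\newcommand{\gpp}{{\sc gpp}}
\newcommand{\slotm}{{\sc slot-greedy}}
\newcommand{\menum}{{\sc sm-menu}}
\newcommand{\smallm}{{\sc gap-small}}
\newcommand{\mainm}{{\sc gap-main}}
\newcommand{\weightm}{{\sc random-weights}}
\newcommand{\pr}{{\mathbf{Pr}}}
\newcommand{\ex}{{\mathbf{E}}}
\newcommand{\ee}{{\mathrm{e}}}
\newcommand{\opt}{{\mathrm{OPT}}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calR}{{\cal R}}
\newcommand{\mechbox}[2]{\begin{center}\small\fbox{\parbox{5.9in}{\smallskip\underline{#1}\tt #2}}\end{center}}

\title{Truthful Assignment without Money via Fractional Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
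\maketitle

\begin{abstract}
In the generalized assignment problem (\gap) without money, each job privately knows the machines on which it can run. Chen, Gravin and Lu gave a universally truthful mechanism for this problem with a constant approximation ratio; their analysis yields the constant $2160$.

We give a polynomial time universally truthful mechanism with ratio $7$. When jobs are small compared with machines, we determine the optimal ratio: it tends to $\ee/(\ee-1)$. We also give a deterministic constant approximation whenever job sizes are bounded away from the machine capacities. Under truthfulness in expectation we obtain the ratio $2.36$, even if an agent owns many jobs, a setting in which the best known ratio was logarithmic.

Our main tool is fractional stable matching. Each job chooses from a menu defined by the stable matching of the other jobs. We prove that, after densities are rounded, these separate choices overload a machine by only a constant multiple of the size of one job.
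\end{abstract}

\section{Introduction}

Payments are the usual means of making self-interested agents tell the truth. In many allocation problems, such as assigning students to schools or tasks to shared computers, they are unavailable. A designer must then give up some welfare in exchange for truthfulness. Procaccia and Tennenholtz~\cite{PT09} proposed to measure this loss by an approximation ratio.

Dughmi and Ghosh~\cite{DG10} brought this approach to the generalized assignment problem (\gap). In their model the value and size of every job-machine pair are public, and each job reports the machines it is compatible with. They showed that $2$ is the optimal deterministic ratio for weighted bipartite matching, and gave a logarithmic approximation for \gap\ that is truthful in expectation. Chen, Gravin and Lu~\cite{CGL11,CGL14} then combined stable matching with random sampling to obtain a universally truthful constant approximation. They did not optimize the constant, which is $2160$ for the parameters suggested in~\cite{CGL11}. The lower bound of~\cite{DG10} for randomized mechanisms is about $1.09$. This leaves a basic question unanswered:
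\begin{quote}
{\em How much welfare does a truthful assignment really have to lose?}
\end{quote}

Later work has treated special cases and extensions. Colini-Baldeschi, Klumper, Sch\"afer and Tsikiridis~\cite{CKST24} studied mechanisms with predictions. Their results include the ratio $4$ when sizes depend only on the job or all jobs rank the machines alike, and the ratio $2$ when sizes depend only on the machine. Cembrano, Klimm, Knaack and Merino~\cite{CKKM26} allowed agents to win several items. They gave truthful in expectation mechanisms with ratio $6.018$ for matchings and other $2$-exchange systems, and with a logarithmic ratio for \gap\ when an agent owns several jobs. To our knowledge, the guarantee of Chen, Gravin and Lu for general \gap\ has not been improved.

\subsection{Our Contributions}

Our results are listed in the table. All the mechanisms run in polynomial time, and sizes are measured as fractions of the machine capacity.

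\begin{center}\small
\begin{tabular}{|l|c|c|}\hline
Problem & Previous ratio & This paper\\ \hline
\gap$^\dag$ & $2160$ \cite{CGL11} & $7$ (main result)\\ \hline
\gap, sizes at most $\sigma$\,$^\dag$ & constant \cite{CGL11} & $\frac{\ee}{\ee-1}+O(\sqrt\sigma)$ (optimal as $\sigma\to0$)\\ \hline
\gap, one size per machine$^\dag$ & $2$ \cite{CKST24} & $\frac{\ee}{\ee-1}+\epsilon$ (optimal)\\ \hline
\gap, sizes at most $\sigma$\,$^*$ & --- & $2+O(\sqrt\sigma)$\\ \hline
\gap, sizes at most $1-\eta$\,$^*$ & --- & $2+10/\eta$\\ \hline
\gap, several jobs per agent$^\S$ & logarithmic \cite{CKKM26} & $2.36$\\ \hline
Matching, several edges per agent$^\S$ & $6.018$ \cite{CKKM26} & $2+\epsilon$\\ \hline
\end{tabular}

\smallskip
$^*$Deterministic.\qquad $^\dag$Universally truthful.\qquad $^\S$Truthful in expectation.
\end{center}

The first row strengthens the main theorem of~\cite{CGL11} with the same model and the same notion of truthfulness. The second settles the case of small jobs, which is the case that their sampling mechanism was built for. The last row is an instance of a general statement: given an exact optimization algorithm, {\em every} packing problem in the framework of~\cite{CGL11} has a $2+\epsilon$ approximation that is truthful in expectation.

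We do not determine the optimal ratio for arbitrary sizes. For universally truthful mechanisms it lies between $\ee/(\ee-1)$ and $7$.

\subsection{Techniques}

Chen, Gravin and Lu let jobs rank machines by value and machines rank jobs by density, and showed that deferred acceptance is then manipulable. In their example a job of small value evicts a job of large value, so that a chain of rejections grows as it travels. This cannot happen if jobs are divisible, since an offer then evicts no more value than it brings. We therefore work with fractional stable matchings~\cite{BB02,DS09}, viewed as fixed points in the manner of~\cite{F03,HM05}.

The difficulty is to return to an integral assignment. Dean, Goemans and Immorlica~\cite{DGI06} obtained unsplit stable assignments with an overload of one job per machine, but we also need truthfulness. We get it in the standard way, by offering each job a menu that is computed without it. Different jobs now look at different matchings, and many of them might see room on the same machine. Our main technical step, Lemma~\ref{lem:overflow}, shows that they cannot, provided that densities are rounded to powers of a constant.

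To go below the ratio $2$ we multiply the values of each job by a random weight. This device and its analysis come from online matching~\cite{KVV90,AGKM11,DJK13}. Tang, Wu and Zhang~\cite{TWZ20} applied it to edge-weighted bipartite matching, and we extend it to fractional stable matchings. Random weights also drive our truthful in expectation mechanisms, for a different reason. With uniform weights, the expected value of an agent equals the expected utility that the VCG mechanism would give him against randomly scaled opponents.

\section{Preliminaries}

An instance of \gap\ has $n$ jobs and $m$ machines. Job $i$ has a public value $v_{ik}>0$ and a public size $c_{ik}\in(0,1]$ on machine $k$, where every capacity is scaled to $1$. All data and parameters are rational. An assignment places each job on at most one machine that it reported, so that the total size on each machine is at most $1$. The utility of a job is the value of its own pair. We write $v(\cdot)$ for total value and $\opt$ for the optimal value over the compatible pairs.

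As in~\cite{CGL11}, a job may report any subset of its compatible machines. A deterministic mechanism is {\em truthful} if reporting all of them is a dominant strategy. A randomized mechanism is {\em universally truthful} if it is a distribution over truthful deterministic mechanisms, and {\em truthful in expectation} if the full report always maximizes expected utility. Its ratio is at most $\alpha$ if its expected value is always at least $\opt/\alpha$. The mechanisms of Sections~\ref{sec:warmup} and~\ref{sec:gap} remain truthful in the model of~\cite{DG10}, where a job may also report incompatible machines and has utility zero on them.

For $a>0$ and an integer $N\ge1$, put $\rho=N/(N+a)$. Let $\calD(a,N)$ be the uniform distribution on $\{1-\rho^j: j=1,\ldots,N\}$, and define
\[
R_N(a)=\frac{a}{1-(1+a/N)^{-N}}.
\]
The choice $N=1$ involves no randomness and gives $R_1(a)=1+a$. As $N\to\infty$ we have $R_N(a)\to a/(1-\ee^{-a})$. Finally, $z^+$ denotes $\max\{z,0\}$.

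\section{Warmup: Matching}\label{sec:warmup}

Suppose that every machine has been divided, independently of the reports, into {\em slots} of total length at most $1$. A job {\em fits} a slot if it reports the machine and its size there is at most the length of the slot. For $a=1$, the following is a discrete form of the algorithm of~\cite{TWZ20}.

\mechbox{\slotm$(a,N)$}{
\begin{enumerate}
\item Draw a weight $w_i$ from $\calD(a,N)$ independently for each job $i$.
\item Scan the fitting job-slot pairs by decreasing $w_iv_{ik}$, with ties in a fixed order.
\item Match a scanned pair if its job and its slot are both free.
\end{enumerate}}

\begin{claim}\label{cl:slots}
\slotm$(a,N)$ is universally truthful. If $O$ places jobs in slots that they fit, with at most $a$ jobs per slot, then the expected value of the mechanism is at least $v(O)/R_N(a)$.
\end{claim}

The claim follows from the results of the next section; see Appendix~\ref{app:menu}. If all jobs have the same size $c_k$ on machine $k$, we use $\min\{n,\lfloor1/c_k\rfloor\}$ slots of length $c_k$. The ratio is then $R_N(1)$, which tends to $\ee/(\ee-1)$. This is the best possible.

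\begin{theorem}\label{thm:lower}
For every integer $B\ge1$, no universally truthful mechanism has ratio less than $\ee/(\ee-1)$ on the instances in which all sizes equal $1/B$, whatever its running time.
\end{theorem}

The proof is in Appendix~\ref{app:lower} and uses a random version of the triangular graph of~\cite{KVV90}. In house allocation, the same bound was shown for envy-free mechanisms by Bogomolnaia and Moulin~\cite{BM15}, and for a class of non-bossy truthful mechanisms by Krysta, Manlove, Rastegari and Zhang~\cite{KMRZ14}. Theorem~\ref{thm:lower} needs neither assumption.

\section{Generalized Assignment Problem}\label{sec:gap}

Fixed slots work poorly when sizes range over many scales. We first describe a way of sharing capacity that adapts to the reports. We then apply it to small jobs, and combine it with slots in Section~\ref{sec:main}.

\subsection{Fractional Stable Matching}

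A {\em market} is a bipartite graph between jobs and {\em bins}. Bin $b$ has a capacity $h_b>0$. Edge $e=(i,b)$ has a {\em bid} $\omega_e>0$, a {\em virtual size} $s_e>0$, and {\em density} $\omega_e/s_e$. Order all edges by decreasing bid, breaking ties by a fixed order on job-bin pairs. The words {\em earlier} and {\em later} refer to this order. The preferences are as follows.
\begin{itemize}
\item The list of a job consists of its edges from earliest to latest. The successor of $e$ on this list is $\mathrm{next}(e)$.
\item The list of a bin consists of its edges by decreasing density, with ties in favor of the earlier edge. We write $f\succ e$ if $f$ is above $e$ on the list of a common bin.
\end{itemize}

Let $y\ge0$ be a vector of {\em offers}, one for each edge. Each bin accepts offers in the order of its list until it is full. Thus, for an edge $e$ at bin $b$, the size offered above $e$, the amount rejected, and the amount accepted are
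\[
\Lambda_e(y)=\sum_{f\succ e}s_fy_f,\qquad
r_e(y)=\min\left\{y_e,\ \frac{(\Lambda_e(y)+s_ey_e-h_b)^+}{s_e}\right\},\qquad
x_e(y)=y_e-r_e(y).
\]
We call $y$ {\em stable} if $y_e=1$ on the first edge of every job, and $y_{\mathrm{next}(e)}=r_e(y)$ whenever $e$ has a successor. The vector $x(y)$ is then a fractional stable matching. To {\em truncate} a market is to delete suffixes of some job lists, possibly entire lists. Offers on deleted edges are taken to be zero.

\begin{lemma}\label{lem:stable}
Every market has a unique stable vector, and it can be computed in polynomial time. Truncating the market does not increase any of its coordinates.
\end{lemma}

In our applications each bin belongs to a machine, and an edge $e$ between job $i$ and a bin of machine $k$ has value $v_e=v_{ik}$. The edges are the reported pairs that meet a public condition on size. The virtual size $s_e$ is a function of $\omega_e$ and public data, and never exceeds a fixed number $\bar s_e$.

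\mechbox{\menum$(a,N)$}{
\begin{enumerate}
\item Draw $w_i$ from $\calD(a,N)$ independently for each job $i$, and set $\omega_e=w_iv_e$ on its edges.
\item For each job $i$
\begin{itemize}
\item Compute the stable vector $y^{-i}$ of the market without $i$.
\item Call an edge $e=(i,b)$ open if $\Lambda_e(y^{-i})<h_b$.
\item Let $i$ choose the first open edge on its list, if there is one.
\end{itemize}
\end{enumerate}}

Given the weights, whether an edge of job $i$ is open does not depend on the report of $i$. The job receives its most valuable reported open edge. Hence \menum\ is universally truthful, provided that the choices always form a feasible assignment. The next two lemmas bound the value and the size of the chosen edges.

\begin{lemma}\label{lem:value}
Let $O$ be a set of edges, at most one per job, such that at every bin $b$ the numbers $\bar s_e$ with $e\in O$ sum to at most $ah_b$. Then the expected value of the chosen edges is at least $v(O)/R_N(a)$.
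\end{lemma}

\begin{lemma}\label{lem:overflow}
Suppose that all densities are integer powers of $\beta>1$. Let $S\neq\emptyset$ be the set of edges chosen at bin $b$, and let $\ell$ be the lowest of them on the list of $b$. Then
\[
\sum_{e\in S}s_e\le h_b+\frac{\beta}{\beta-1}\,s_\ell.
\]
\end{lemma}

The three lemmas are proved in Appendix~\ref{app:gap}.

\subsection{Mechanism for Small Jobs}

Fix constants $\sigma>0$ and $\beta>1$ such that
\[
h=1-\sigma\left(2+\frac{1}{\beta-1}\right)>0.
\]

\mechbox{\smallm$(\sigma,\beta,a,N)$}{
\begin{enumerate}
\item Make each machine a bin of capacity $h$. The edges are the reported pairs $e$ with $c_e\le\sigma$.
\item Run \menum$(a,N)$, where $s_e$ is the number in $[c_e,\beta c_e)$ for which $\omega_e/s_e$ is an integer power of $\beta$.
\item Output the chosen pairs.
\end{enumerate}}

\begin{claim}\label{cl:small}
\smallm\ always outputs a feasible assignment and is universally truthful. Let $O$ be a set of reported pairs of size at most $\sigma$, with at most one pair per job and total size at most $ah/\beta$ per machine. Then the expected value of the mechanism is at least $v(O)/R_N(a)$.
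\end{claim}
\begin{proof}
By Lemma~\ref{lem:overflow}, the total size on a nonempty machine is at most
\[
\sum_{e\in S\setminus\{\ell\}}s_e+c_\ell\le h+\frac{s_\ell}{\beta-1}+c_\ell\le h+\frac{\beta\sigma}{\beta-1}+\sigma=1.
\]
This gives feasibility, and hence truthfulness. The value bound is Lemma~\ref{lem:value} with $\bar s_e=\beta c_e$.
\end{proof}

\begin{theorem}\label{thm:small}
Fix $0<\delta<1/2$ and $N\ge1$. For \gap\ with all sizes at most $\sigma=\delta^2$, there is a polynomial time universally truthful mechanism with ratio $R_N(1/(1-2\delta))$. In particular, as $\sigma\to0$, the optimal universally truthful ratio is $\frac{\ee}{\ee-1}+O(\sqrt\sigma)$, and a deterministic truthful mechanism has ratio $2+O(\sqrt\sigma)$.
\end{theorem}
\begin{proof}
Take $\beta=1+\delta$, so that $h=(1+\delta)(1-2\delta)$, and take $a=\beta/h=1/(1-2\delta)$. Apply Claim~\ref{cl:small} to an optimal assignment. The two consequences follow from $N=\lceil1/\delta\rceil$ together with Theorem~\ref{thm:lower}, and from $N=1$.
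\end{proof}

\subsection{Main Mechanism}\label{sec:main}

A machine holds only a few jobs that are not small, and two fixed systems of slots are enough to account for them. Note that $\frac13+\frac15+\frac17+\frac19+\frac1{11}+\frac1{13}<1$.

\mechbox{\mainm}{
\par\smallskip Run one of the following, each with probability $\frac13$.
\begin{enumerate}
\item \slotm$(2,64)$ with one slot of length $1$ on each machine.
\item \slotm$(2,64)$ with slots of lengths $\frac13,\frac15,\frac17,\frac19,\frac1{11},\frac1{13}$ on each machine.
\item \smallm$(\frac1{15},\frac75,2,64)$.
\end{enumerate}}

\begin{theorem}\label{thm:main}
\mainm\ is a polynomial time universally truthful mechanism for \gap\ with approximation ratio less than $7$.
\end{theorem}
\begin{proof}
Truthfulness follows from Claims~\ref{cl:slots} and~\ref{cl:small}, and the running time from Lemma~\ref{lem:stable}. On each machine, rank the jobs of an optimal assignment by decreasing size. The job of rank $t$ has size at most $1/t$. Let $O_1$ consist of the pairs of ranks $1$ and $2$, let $O_2$ consist of those of ranks $3$ to $14$, and let $O_3$ consist of the rest.

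The set $O_1$ has at most two jobs for each slot of the first branch. In the second branch, for $j=1,\ldots,6$, we place the jobs of ranks $2j+1$ and $2j+2$ in the slot of length $1/(2j+1)$. In the third branch $h=7/10$ and $ah/\beta=1$, so Claim~\ref{cl:small} applies to $O_3$. Hence branch $j$ has expected value at least $v(O_j)/R_{64}(2)$ for $j=1,2,3$. Since $(33/32)^{64}>7$, we have $R_{64}(2)<7/3$. The ratio is at most $3R_{64}(2)<7$.
\end{proof}

If some room is always left beside a single job, we can do without randomness.

\begin{theorem}\label{thm:det}
Let $0<\eta<1$. For \gap\ with all sizes at most $1-\eta$, there is a polynomial time deterministic truthful mechanism with ratio $2+10/\eta$.
\end{theorem}
\begin{proof}
Let $a=5/\eta$, and split each machine into parts of lengths $1-\eta$ and $\eta$. Run \slotm$(a,1)$ with the first parts as slots. Separately, run \smallm$(\frac15,2,a,1)$ on the second parts, with sizes rescaled by $1/\eta$. Each job keeps the better of its two outcomes. The result is feasible. It is also truthful, since the true report maximizes both outcomes.

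In an optimal assignment each machine has at most $a$ jobs of size greater than $\eta/5$, and Claim~\ref{cl:slots} covers these. The other jobs have total rescaled size at most $1/\eta=ah/\beta$ per machine, as $h=2/5$, and Claim~\ref{cl:small} covers them. Each of the two groups is therefore worth at most $1+a$ times the value of the output.
\end{proof}

The same proof handles arbitrary sizes if the mechanism may use capacity $1+\eta$.

\section{Truthfulness in Expectation}

We now turn to the generalized packing problem (\gpp) of~\cite{CGL11}. There are $n$ agents, who hold disjoint sets of items with public values, and the feasible sets of items form a downward closed family. Agent $i$ reports a subset $E_i$ of his items, and his utility is the value of those selected. In this section it is essential that agents can only hide items.

A {\em range} gives, for each report profile $E$, a nonempty compact set $\calR(E)\subseteq\mathbb{R}^n_{\ge0}$ with the following properties.
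\begin{itemize}
\item[(R1)] For each $u\in\calR(E)$, some lottery over feasible sets of reported items gives every agent $i$ expected utility at least $u_i$.
\item[(R2)] $\calR(E)$ can only grow when more items are reported.
\item[(R3)] If $u\in\calR(E)$, then $(0,u_{-i})\in\calR(\emptyset,E_{-i})$.
\end{itemize}
Let $W(w,E)=\max\{w\cdot u:u\in\calR(E)\}$, let $u(w)$ be a maximizer, and let $\mathbf{1}_i$ be the $i$th unit vector.

\mechbox{\weightm$(N)$}{
\begin{enumerate}
\item Draw each $w_i$ independently and uniformly from $\{\frac1N,\frac2N,\ldots,1\}$.
\item Draw a feasible set from the lottery for $u(w)$.
\item For each agent $i$, discard all his items with the probability that makes his expected utility, given $w$, equal to
$\bar u_i(w)=N\big(W(w,E)-W(w-\frac1N\mathbf{1}_i,E)\big)$.
\end{enumerate}}

The mechanism rests on the usual payment identity. Random scaling of bids appears in~\cite{BKS15} for mechanisms with money, and discarding part of an allocation to restore truthfulness appears in~\cite{CGG13,CKKM26}.

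\begin{claim}\label{cl:weights}
\weightm$(N)$ is well defined and truthful in expectation. Its expected value is at least $\ex\big[\sum_iu_i(w)\big]-\frac nN\opt$.
\end{claim}
\begin{proof}
The optimality of $u(w)$ and of $u(w-\frac1N\mathbf{1}_i)$ gives
\begin{equation}\label{eq:sandwich}
0\le u_i\big(w-\tfrac1N\mathbf{1}_i\big)\le\bar u_i(w)\le u_i(w).
\end{equation}
So the last step can be carried out. For fixed $w_{-i}$, the average of $\bar u_i(w)$ over $w_i$ telescopes to
\[
W\big((1,w_{-i}),E\big)-W\big((0,w_{-i}),E\big).
\]
The first term is monotone in $E_i$ by (R2). The second does not depend on $E_i$, by (R2) and (R3). This proves truthfulness. Averaging the lower bound in~\eqref{eq:sandwich} over $w_i$, and using $u_i\le\opt$, gives $\ex[\bar u_i(w)]\ge\ex[u_i(w)]-\opt/N$.
\end{proof}

\begin{theorem}\label{thm:gpp}
For every $\epsilon>0$, every \gpp\ has a truthful in expectation mechanism with ratio $2+\epsilon$. It makes $n+1$ calls to an algorithm that finds a feasible set of maximum weight, and otherwise runs in polynomial time.
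\end{theorem}
\begin{proof}
Let $\calR(E)$ consist of the utility vectors of the feasible sets, and let $u^*$ be that of an optimal set. Then $\sum_iu_i(w)\ge w\cdot u(w)\ge w\cdot u^*$, and $\ex[w\cdot u^*]\ge\opt/2$. Take $N$ to be a large multiple of $n$.
\end{proof}

For \gap, exact optimization is NP-hard. In Appendix~\ref{app:tie} we construct a range over which we can optimize by linear programming, and prove the following.

\begin{theorem}\label{thm:tie}
\gap\ has a polynomial time truthful in expectation mechanism with ratio $2.36$, even if each agent owns an arbitrary set of jobs.
\end{theorem}

\section{Concluding Remarks}

For matchings and for small jobs, universal truthfulness costs exactly a factor of $\ee/(\ee-1)$. We do not know whether the same is true for arbitrary sizes. Much of the loss in \mainm\ comes from dividing the machines before seeing the reports.

It also remains open whether general \gap\ has a deterministic truthful constant approximation. By Theorem~\ref{thm:det}, a negative answer would have to use jobs that fill almost a whole machine. Finally, we have no lower bound matching Theorem~\ref{thm:gpp}, and the polynomial in Theorem~\ref{thm:tie} has a very large degree.

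\appendix

\section{Matching: Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Take $m$ machines and $n=mB$ jobs. Every job has value $v_k$ on machine $k$, where $1+\frac1m\ge v_1>\cdots>v_m\ge1$. Job $i$ is compatible with machines $1,\ldots,t_i$, and the types $t_i$ are independent and uniform on $\{1,\ldots,m\}$. We let $m\to\infty$.

By Hall's theorem, all but $\max_s\big(|\{i:t_i\le s\}|-sB\big)$ jobs can be assigned. By Hoeffding's inequality and a union bound, this maximum has expectation $O(\sqrt{n\log m})$. Hence $\ex[\opt]\ge(1-o(1))n$.

Fix a universally truthful mechanism, and define
\[
z_s=\frac1n\sum_i\pr(i\text{ is assigned}\mid t_i=s),\qquad G_s=m-\sum_{t\le s}z_t.
\]
Fix the coins and the types of all jobs other than $i$. If $i$ is assigned when its type is $s$, then with any type $t\ge s$ it must receive one of the machines $1,\ldots,s$. Otherwise it would gain by reporting type $s$. Since the types are independent, the expected number of jobs on these machines is at least $B\big(\sum_{t<s}z_t+(m-s+1)z_s\big)$. It is also at most $sB$. Thus $(m-s+1)z_s\le G_{s-1}-(m-s)$. For $s<m$, as $G_s=G_{s-1}-z_s$, this gives
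\[
\frac{G_s}{m-s}\ge\frac{G_{s-1}}{m-s+1}+\frac1{m-s+1}.
\]
Since $G_0=m$ and each $z_t\le1$, we obtain
\[
G_m\ge G_s-(m-s)\ge(m-s)\sum_{j=m-s+1}^m\frac1j.
\]
Choosing $m-s=\lfloor m/\ee\rfloor$ yields $G_m\ge(1/\ee-o(1))m$. The expected value of the mechanism is therefore at most $(1+\frac1m)B(m-G_m)\le(1-1/\ee+o(1))n$. \qed

\section{Generalized Assignment Problem}\label{app:gap}

Call a positive vector $\phi$ on the edges a {\em potential} if $\phi_e$ is nonincreasing along each job list and $\phi_e/s_e$ is nonincreasing along each bin list. The next claim says that rejections do not amplify a change in the offers.

\begin{claim}\label{cl:potential}
If $0\le y\le y'$, then $r(y)\le r(y')$. Moreover, for every potential $\phi$ and every bin $b$,
\[
\sum_{e\text{ at }b}\phi_e\big(r_e(y')-r_e(y)\big)\le\sum_{e\text{ at }b}\phi_e(y'_e-y_e).
\]
\end{claim}
\begin{proof}
Monotonicity is clear from the formula for $r$. For an edge $e$ at $b$ we have
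\[
\sum_{f\succeq e}s_fx_f(y)=\min\{h_b,\ \Lambda_e(y)+s_ey_e\},
\]
which is nondecreasing in $y$. Since $\phi_e/s_e$ is positive and nonincreasing along the list, $\sum_{e\text{ at }b}\phi_ex_e(y)$ is a nonnegative combination of these prefix sums. So it is also nondecreasing in $y$, which is the stated inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stable}}

For $q\in[0,1]$, let $T_q(y)$ equal $q$ on the first edge of each job and $r_e(y)$ on $\mathrm{next}(e)$. The stable vectors are the fixed points of $T_1$.

Let $n_e$ be the number of edges later than $e$, and put $\phi_e=\omega_e(1+\epsilon n_e)$. For small $\epsilon>0$ this is a potential, because bins break ties in favor of earlier edges. It is strictly decreasing along job lists, so there is $\lambda<1$ with $\phi_{\mathrm{next}(e)}\le\lambda\phi_e$ for all $e$. Let $\|y\|=\sum_e\phi_e|y_e|$. For any $y,y'\ge0$ we have $|r(y)-r(y')|\le r(y\vee y')-r(y\wedge y')$ in every coordinate. Claim~\ref{cl:potential} therefore gives
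\[
\|T_q(y)-T_q(y')\|\le\lambda\|r(y)-r(y')\|\le\lambda\|y-y'\|.
\]
Hence $T_q$ has a unique fixed point $y(q)$. It is the limit of the iterates of $T_q$ from $0$, and it is continuous in $q$. As $T_q(y)$ is monotone in $q$ and $y$, the vector $y(q)$ is nondecreasing in $q$. Truncation replaces some coordinates of $T_1$ by zero. This can only lower the iterates, and hence their limit.

It remains to compute $y(1)$. Given $y$, {\em mark} in each bin $b$ the first edge $e$ with $\Lambda_e(y)+s_ey_e\ge h_b$, if there is one. For a marking $\pi$, consider the following conditions on $y\ge0$:
\begin{itemize}
\item $\Lambda_e(y)\le h_b\le\Lambda_e(y)+s_ey_e$ for each marked edge $e$, where $b$ is its bin;
\item $\sum_{e\text{ at }b}s_ey_e\le h_b$ for each bin $b$ without a mark.
\end{itemize}
Under these conditions $r$ is an explicit affine function. So maximizing $q\in[0,1]$ subject to them and to $y=T_q(y)$ is a linear program, whose coefficients come from the market. Every feasible point has $y=y(q)$.

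Start from $q=0$. Solve the program for the marking $\pi$ of $y(q)$, replace $q$ by the optimum $q'\ge q$, and repeat. By continuity and monotonicity, the marking of $y(\cdot)$ is constant on a right neighborhood of every point. Thus, if $q'<1$, the marking of $y(q')$ differs from $\pi$. As $q$ grows, marks can only appear or move up their lists. The number of changes is therefore at most the number of edges. \qed

\subsection{Proofs of Lemma~\ref{lem:value} and Claim~\ref{cl:slots}}\label{app:menu}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
For any offer vector, let the {\em price} $p_b(\cdot)$ of bin $b$ be the density of its marked edge, or $0$ if it has none. Prices are nondecreasing in the offers. Let $y$ be the stable vector of the whole market, and let $u_i$ be the value of the edge chosen by job $i$, or $0$ if there is none.

By Lemma~\ref{lem:stable}, $y^{-i}\le y$. So an edge $e=(i,b)$ that is not open has $\Lambda_e(y)\ge h_b$ and $x_e(y)=0$. The accepted amounts of job $i$ sum to at most $1$, and its open edges have bids at most $w_iu_i$. A bin with a positive price is filled by edges whose densities are at least that price. Hence
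\begin{equation}\label{eq:revenue}
\sum_bh_bp_b(y)\le\sum_e\omega_ex_e(y)\le\sum_iw_iu_i.
\end{equation}

Take $e=(i,b)\in O$ and fix the weights of all other jobs. The number $\theta=\bar s_ep_b(y^{-i})/v_e$ does not depend on $w_i$. If $e$ is not open, then the edge of $b$ marked under $y^{-i}$ is above $e$. In that case $p_b(y^{-i})\ge w_iv_e/\bar s_e$, that is, $w_i\le\theta$. So $w_i>\theta$ implies $u_i\ge v_e$. Let $j_0\in\{0,\ldots,N\}$ be the largest index with $1-\rho^{j_0}\le\theta$. Using $\rho/(1-\rho)=N/a$, we get
\[
\ex_{w_i}\big[(1-w_i)u_i\big]\ge\frac{v_e}{N}\sum_{j=j_0+1}^N\rho^j=\frac{v_e}{a}\big(\rho^{j_0}-\rho^N\big)\ge\frac{v_e}{a}\big(1-\theta-\rho^N\big).
\]
Also, $\bar s_ep_b(y)\ge\theta v_e$ for every $w_i$. Therefore
\[
\ex\Big[(1-w_i)u_i+\frac{\bar s_e}{a}\,p_b(y)\Big]\ge\frac{1-\rho^N}{a}\,v_e=\frac{v_e}{R_N(a)}.
\]
Sum over $e\in O$. By the assumption on $O$ and by~\eqref{eq:revenue}, the left-hand sides add up to at most $\ex\big[\sum_iu_i\big]$.
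\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:slots}]
Make each slot a bin of capacity $1$, and each fitting pair an edge with $s_e=\bar s_e=1$. All lists then follow the order of the scan. Set $y_e=1$ if the job of $e$ is free when $e$ is scanned, and $y_e=0$ otherwise. Then $\Lambda_e(y)$ is an integer, and it is positive exactly when the slot is already taken. So $y$ is the stable vector. The same holds when a job $i$ is removed. The scans with and without $i$ agree until $i$ is matched, so $i$ is matched along its first open edge. Thus \slotm\ coincides with \menum\ on this market. It is therefore universally truthful, and Lemma~\ref{lem:value} gives the value bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:overflow}}

Let $e_1\succ\cdots\succ e_M$ be all the edges at $b$. We abbreviate the subscript $e_t$ to $t$, and write $h=h_b$ and $\kappa=\beta/(\beta-1)$. For $0\le t\le M$, let {\em market $t$} be obtained by cutting the list of the job of $e_j$ just after $e_j$, for every $j\le t$. Let $z^t$ be its stable vector. By Lemma~\ref{lem:stable}, $z^M\le\cdots\le z^0$. Define
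\[
D_t=\sum_{j\le t}s_jz^t_j-h,\qquad A_t=\sum_{j\le t}s_jz^j_j.
\]
Thus $D_t$ is the excess offered on the first $t$ edges in market $t$, whereas $A_t$ measures each edge in its own market.

\begin{claim}\label{cl:chosen}
If $e_t\in S$, then $z^t_t=1$ and $D_t<s_t$.
\end{claim}
\begin{proof}
Let $i$ be the job of $e_t$. Since $\Lambda_t(y^{-i})<h$, nothing is rejected on $e_1,\ldots,e_{t-1}$ under $y^{-i}$. So $y^{-i}$ is also the stable vector of market $t$ without $i$, and hence $y^{-i}\le z^t$. The edges before $e_t$ on the list of $i$ are not open, so they are entirely rejected under $z^t$. This gives $z^t_t=1$.

Suppose that $\Lambda_t(z^t)\ge h$. Then each edge of $i$ in market $t$ lies below edges whose offers already fill its bin. Setting the offers of $i$ to zero therefore changes no other rejection. The resulting vector is stable for market $t$ without $i$, so it equals $y^{-i}$. This contradicts $\Lambda_t(y^{-i})<h$. Hence $D_t=\Lambda_t(z^t)+s_t-h<s_t$.
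\end{proof}

In passing from market $t$ to market $t-1$, the job of $e_t$ resumes making offers. The next claim, which is where we use the rounding of densities, bounds how much of this comes back to $b$ above $e_t$.

\begin{claim}\label{cl:return}
Let $D_t>0$, and put $\Delta_t=\sum_{j<t}s_j(z^{t-1}_j-z^t_j)$. Then $\beta\Delta_t\le s_tz^t_t$ and $(\beta-1)\Delta_t\le D_t$.
\end{claim}
\begin{proof}
Let $\phi_e=\beta\omega_e$ if $e$ is strictly earlier than $e_t$, and $\phi_e=\omega_e$ otherwise. Clearly $\phi$ is nonincreasing along job lists. If $f\succ e$, then either the density of $f$ is at least $\beta$ times that of $e$, or the densities are equal and $f$ is earlier. In both cases $\phi_f/s_f\ge\phi_e/s_e$, so $\phi$ is a potential. The same two cases show that
\begin{equation}\label{eq:boost}
\frac{\phi_j}{s_j}\ge\beta\,\frac{\phi_t}{s_t}\qquad\text{for all }j<t.
\end{equation}

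Write $K=\{e_1,\ldots,e_t\}$, $\hat z=z^{t-1}-z^t\ge0$ and $\hat r=r(z^{t-1})-r(z^t)\ge0$. The vector $\hat z$ vanishes on the first edge of every job. On $\mathrm{next}(e)$ it equals $\hat r_e$ if $e\notin K$, equals $r_t(z^{t-1})$ if $e=e_t$, and vanishes for the other $e\in K$. Therefore
\[
\sum_e\phi_e\hat z_e\le\sum_{e\notin K}\phi_e\hat r_e+\phi_tr_t(z^{t-1}).
\]
Since $D_t>0$, the edges of $b$ below $e_t$ are entirely rejected under both vectors, so $\hat r_e=\hat z_e$ on them. Applying Claim~\ref{cl:potential} to every other bin gives $\sum_{e\notin K}\phi_e\hat r_e\le\sum_{e\notin K}\phi_e\hat z_e$. Hence $\sum_{j\le t}\phi_j\hat z_j\le\phi_tr_t(z^{t-1})$. Dividing by $\phi_t/s_t$ and using~\eqref{eq:boost}, we get
\[
\beta\Delta_t+s_t\hat z_t\le s_tr_t(z^{t-1})=\min\big\{s_tz^t_t,\ D_t+\Delta_t\big\}+s_t\hat z_t.
\]
Both inequalities follow.
\end{proof}

We now prove by induction on $t$ that
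\begin{equation}\label{eq:induct}
A_t\le h+\kappa D_t^+.
\end{equation}
Note that $A_t=A_{t-1}+s_tz^t_t$, and that $D_{t-1}=D_t+\Delta_t-s_tz^t_t$ when $D_t>0$. There are three cases.
\begin{itemize}
\item $D_t\le0$, which includes $t=0$. Nothing is rejected on $e_1,\ldots,e_t$ under $z^t$, so $z^t$ is stable for every market $j\le t$. By uniqueness $z^j=z^t$ for these $j$, and $A_t=h+D_t$.
\item $D_{t-1}\le0<D_t$. By the first case $A_{t-1}=h+D_{t-1}$. So $A_t=h+D_t+\Delta_t\le h+\kappa D_t$, by the second inequality of Claim~\ref{cl:return}.
\item $D_{t-1}>0$ and $D_t>0$. The first inequality of Claim~\ref{cl:return} gives $D_{t-1}\le D_t-s_tz^t_t/\kappa$. So $A_t\le h+\kappa D_{t-1}+s_tz^t_t\le h+\kappa D_t$.
\end{itemize}
Finally, let $\ell=e_t$. By Claim~\ref{cl:chosen} and~\eqref{eq:induct}, $\sum_{e\in S}s_e\le A_t\le h+\kappa s_\ell$. \qed

\section{Truthfulness in Expectation: Proof of Theorem~\ref{thm:tie}}\label{app:tie}

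We round the machines independently, as in~\cite{FGMS06}, and optimize a concave estimate of the rounded value, as in~\cite{DRY11,FB14}. Claim~\ref{cl:weights} needs an exact optimum, so we use a knapsack relaxation of polynomial size, in the spirit of~\cite{B08}. Here $j$ denotes a job and $i$ an agent.

Fix a small constant $\delta\in(0,\frac12]$. Let $q=\lceil2/\delta^2\rceil$ and $G(X)=1-\ee^{-X}$. Fix a concave piecewise linear function $g$, with finitely many pieces and rational coefficients, such that
\[
(1-\delta^2)G(X)\le g(X)\le(1-1/q)G(X)\qquad\text{for all }X\ge0.
\]
Such a function is obtained by interpolating $(1-\frac34\delta^2)G$ on a long fine grid and continuing with a constant.

\subsection{The Range}

Consider a machine $k$ and the jobs that report it. A {\em piece} is specified by a number $\tau$, which is $0$ or the size of one of these jobs, and a set $Q$ of at most $q$ of these jobs, each of size at least $\tau$. It consists of the vectors $(x_{jk})_j$ with entries in $[0,1]$ that are supported on $Q$ and the reporting jobs of size at most $\tau$, and that satisfy
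\[
\sum_{j\in Q}c_{jk}+\sum_{j\notin Q}c_{jk}x_{jk}\le
\begin{cases}1&\text{if }|Q|=q,\\ 1-\tau&\text{if }|Q|<q.\end{cases}
\]
Let $P_k$ be the convex hull of the union of the pieces. It has a linear description of polynomial size, with one scaled copy of the variables for each nonempty piece. It has three further properties.

First, $P_k$ contains the indicator vector of every feasible set. For a set of fewer than $q$ jobs, take $Q$ to be the set and $\tau=0$. Otherwise, take $Q$ to be its $q$ largest jobs and $\tau$ the least size in $Q$.

Second, $P_k$ grows with the reports, and zeroing the coordinate of a job gives a point of the polytope formed without that job. To see the latter, remove the job from $Q$ if it is there, which frees size at least $\tau$. Then lower $\tau$ to the largest remaining size not exceeding it, or to $0$ if there is none.

Third, a point of $P_k$ yields an explicit lottery over feasible sets that contains each job $j$ with probability at least $(1-1/q)x_{jk}$. It suffices to show this for a piece. The coordinates outside $Q$ lie in a fractional knapsack polytope. Write them as a convex combination of its vertices, each of which has at most one fractional coordinate. Draw a vertex, round that coordinate at random without bias, and add $Q$. The rounding adds size at most $\tau$, so the set is feasible if $|Q|<q$. If $|Q|=q$, remove a uniformly random member of $Q$, which makes it feasible.

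For $x\in\prod_kP_k$ and $t>0$, let $X_j(t)=\sum_{k:\,v_{jk}\ge t}x_{jk}$. Let $\calR(E)$ consist of the vectors $u$ given by
\[
u_i=\sum_{j\text{ owned by }i}\int_0^\infty g\big(X_j(t)\big)\,dt,\qquad x\in\prod_kP_k.
\]
The second property gives (R2) and (R3). For (R1), draw a set independently on each machine, and give each job the most valuable machine that drew it. Job $j$ then receives value at least $t$ with probability at least
\[
G\big((1-1/q)X_j(t)\big)\ge(1-1/q)G\big(X_j(t)\big)\ge g\big(X_j(t)\big).
\]
The integrals are finite sums, so $W(w,E)$ is the value of a linear program of polynomial size. The expected utilities in the lottery can be computed exactly from its marginals on each machine. Hence \weightm\ runs in polynomial time on this range.

\subsection{Approximation Analysis}

Fix $w$, let $x$ attain $W(w,E)$, and let $x^*$ be an optimal assignment. Put $x'=(1-\delta)x+\delta x^*$. Let $X$, $X^*\in\{0,1\}$ and $X'$ be the corresponding functions of $(j,t)$. We write $\langle H\rangle=\sum_j\int_0^\infty H\,dt$, and inside these brackets $w$ denotes the weight of the owner of $j$. Then $\langle X^*\rangle=\opt$. By (R1), $\langle g(X)\rangle$ and $\langle g(X')\rangle$ are at most $\opt$, so $\langle G(X)\rangle$ and $\langle G(X')\rangle$ are at most $2\,\opt$. The optimality of $x$ gives
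\[
\langle wG(X)\rangle\ge\langle wg(X)\rangle\ge\langle wg(X')\rangle\ge\langle wG(X')\rangle-2\delta^2\opt.
\]
We have $X'\ge X/2$ and $(X^*-X)^2\le X^*+X^2$. Also $X^2\ee^{-X/2}\le4G(X)$: for $X\le1$ use $X^2\le2G(X)$, and for $X\ge1$ use $16\ee^{-2}\le4G(1)$. Taylor's theorem therefore gives
\[
G(X')-G(X)\ge\delta\ee^{-X}(X^*-X)-\frac{\delta^2}{2}\big(X^*+4G(X)\big).
\]
Combining the last two displays, we get
\begin{equation}\label{eq:foc}
\big\langle w\ee^{-X}(X^*-X)\big\rangle\le7\delta\,\opt.
\end{equation}

For $w\in[0,1]$ define
\[
\psi(w)=\min_{X\ge0}\big(G(X)+w\ee^{-X}(1-X)\big)=
\begin{cases}w&\text{if }w\le\frac12,\\ 1-w\ee^{1/w-2}&\text{if }w\ge\frac12.\end{cases}
\]
The formula holds because the derivative in $X$ is $\ee^{-X}(1-w(2-X))$. We have
\[
G(X)+w\ee^{-X}(X^*-X)\ge\psi(w)X^*.
\]
For $X^*=1$ this is the definition of $\psi$, and for $X^*=0$ it follows from $\ee^X\ge1+X$. Together with~\eqref{eq:foc}, this yields
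\[
\sum_iu_i(w)=\langle g(X)\rangle\ge\langle G(X)\rangle-2\delta^2\opt\ge\langle\psi(w)X^*\rangle-8\delta\,\opt.
\]

The function $\psi$ is nondecreasing on $[0,1]$, so $\ex[\psi(w_i)]\ge\int_0^1\psi$. It is concave, being a minimum of affine functions, so the trapezoid rule bounds its integral from below. Its values at $0.5,0.6,\ldots,1$ are at least $0.5$, $0.570$, $0.604$, $0.622$, $0.629$ and $0.632$. Hence $\int_0^1\psi\ge0.125+0.2991=0.4241$. By Claim~\ref{cl:weights}, the expected value of the mechanism is at least $(0.4241-8\delta-n/N)\,\opt$. Since $0.4241>1/2.36$, the theorem follows by taking $\delta$ small and $N$ a large multiple of $n$. \qed

\end{document}
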